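\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathcal T}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\U}{\mathcal U}
\newcommand{\Scal}{\mathcal S}
\newcommand{\f}{\mathbf f}
\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Rbar}{\overline R}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Baer modules for arbitrary torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

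\begin{abstract}
A module $M$ is a \emph{Baer module} for a torsion class $\T$ if $\Ext^1(M,T)=0$ for all $T\in\T$. We prove that for every torsion class over every artin algebra, the Baer modules are precisely the direct summands of the modules filtered by finitely generated Baer modules. More generally, given an excellent commutative ring $k$, this description is valid over all module--finite $k$--algebras if and only if $k$ is a finite product of henselian local rings.

Over an artin algebra we also show that a module is Baer if and only if its Auslander--Reiten translate is filtered by finitely generated torsion--free modules. An example shows that direct summands cannot be omitted from the first description.
\end{abstract}

\maketitle

By theorems of Baer \cite{B} and Griffith \cite{G}, an abelian group $M$ is free provided that $\Ext^1_{\mathbb Z}(M,T)=0$ for all torsion groups $T$. Over a commutative domain the same condition characterizes the projective modules \cite{EFS,ABH}; for recent work on commutative rings with zero divisors see \cite{ZD}. The condition makes sense for any ring $R$ and any torsion class $\T$ of $R$--modules, and the modules satisfying it are called the \emph{Baer modules for $\T$}.

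For a tame hereditary algebra and the torsion modules of Ringel \cite{R}, Baer modules were studied by Okoh \cite{O} and Lukas \cite{L}. Angeleri H\"ugel, Herbera and Trlifaj \cite[Theorem 2]{AHT} proved that they are exactly the modules filtered by finitely generated preprojective modules. This suggests a general form of Baer's problem. Let us say that $\T$ is of \emph{finite Baer type} if its Baer modules are exactly the direct summands of the modules filtered by finitely generated Baer modules. Which torsion classes have this property?

The closest earlier result is due to Angeleri H\"ugel, Kerner and Trlifaj \cite[Lemma 12 and Theorem 13]{AKT}. Over an artin algebra, they establish finite Baer type for the torsion class generated by the finitely generated modules in a $1$--tilting class. Such a torsion class contains all injective modules, so its Baer modules have projective dimension at most one, and this bound is used in the proof. It is a strong restriction. Over a self--injective algebra, for instance, the only torsion class containing the injectives is the class of all modules.

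\medskip

Here we remove the restriction, and we determine how far the result extends beyond artin algebras. Our main result (Theorem \ref{main}) is the following.

\smallskip
\begin{quote}
\emph{Let $k$ be an excellent commutative ring. Then all torsion classes over all module--finite $k$--algebras are of finite Baer type if and only if $k$ is a finite product of henselian local rings.}
\end{quote}
\smallskip

\noindent The positive part covers all artin algebras, all commutative complete noetherian local rings, and all orders over such rings. Nothing is assumed about the torsion class or about homological dimensions.

In Section 1 we prove that every silting class over a noetherian ring is of finite Baer type (Theorem \ref{silting}). The main point is a description of the modules that are Ext--orthogonal to the finitely generated Baer modules (Proposition \ref{orthogonal}). It takes the place of the tilting theory used in \cite{AHT,AKT}.

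In Section 2 we show that, over an excellent henselian base, an arbitrary torsion class has the same Baer modules as the least silting class containing it (Theorem \ref{closure}). We follow the method of \cite{ABH} and \cite[Lemma 12]{AKT}, after factoring out a suitable ideal and descending torsion submodules from the completion. Section 3 gives the counterexamples needed for the converse. They also show that the word ``excellent'' cannot simply be deleted. For noetherian rings that are not excellent we obtain only a necessary condition.

In Section 4 we return to artin algebras. We prove that $M$ is Baer if and only if $\tau M$ is filtered by finitely generated torsion--free modules, and we exhibit an explicit complement which turns every Baer module into a filtered one (Theorem \ref{artin}). Some complement is necessary, even if $\T$ contains the injectives (Example \ref{summands}). This example contradicts the additional assertion in \cite[Theorem 13]{AKT} (we refer to the arXiv version) that the Baer modules considered there are themselves filtered. That assertion does hold for hereditary algebras, and in general it becomes true after adding a free module.

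\bigskip

Modules are right modules unless stated otherwise, and noetherian rings are noetherian on both sides. A \emph{torsion class} is a class of modules closed under factor modules, extensions and arbitrary direct sums. We write $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$ and $X^*=\Hom_R(X,R)$. For a class $\mathcal C$ we put
$$\mathcal C^\perp=\{X\mid \Ext^1_R(\mathcal C,X)=0\},\qquad {}^\perp\mathcal C=\{M\mid \Ext^1_R(M,\mathcal C)=0\}.$$
A \emph{filtration} of $M$ is a continuous increasing chain $(M_\alpha\mid\alpha\le\lambda)$ of submodules with $M_0=0$ and $M_\lambda=M$. If all the factors $M_{\alpha+1}/M_\alpha$ are isomorphic to modules in $\mathcal C$, then $M$ is \emph{$\mathcal C$--filtered}.

We will use the following known results.
\begin{enumerate}
\item[(F1)] (Eklof's Lemma, \cite[3.1.2]{GT}) Every ${}^\perp\mathcal C$--filtered module lies in ${}^\perp\mathcal C$.
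\item[(F2)] (\cite[3.2.4]{GT}) If $\Scal$ is a set of modules containing $R$, then ${}^\perp(\Scal^\perp)$ consists of the direct summands of $\Scal$--filtered modules.
\item[(F3)] (\cite[Theorem 1]{AHT}) Let $\T$ be a torsion class over a noetherian ring $R$. Assume that each $M\in{}^\perp\T$ has finite projective dimension and satisfies $\Ext^i_R(M,\T)=0$ for all $i>0$. Then each $M\in{}^\perp\T$ is filtered by countably generated modules from ${}^\perp\T$.
\item[(F4)] (\cite[Proposition 2.7]{SS}, cf.\ \cite[Theorem 2.5]{BH}) If $\mathcal C$ is closed under countable direct sums and $M\in{}^\perp\mathcal C$ is countably presented, then $\Ext^1_R(M,X)=0$ for each pure submodule $X$ of a product of modules from $\mathcal C$.
\end{enumerate}

\bigskip

\section{Baer modules for silting classes}

In this section $R$ is a noetherian ring and $\T$ is a torsion class. Let $\U$ be the class of all finitely generated left $R$--modules $U$ with $T\otimes_RU=0$ for all $T\in\T$, and put
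$$\Tbar=\{X\mid X\otimes_RU=0\text{ for all }U\in\U\}.$$
This is a torsion class containing $\T$. The classes with $\T=\Tbar$ are the \emph{silting classes} \cite{MS}; over a noetherian ring they coincide with the definable torsion classes \cite{AH}. We use these two facts only for terminology.

For a left module $Y$, let $u(Y)$ be the sum of all submodules of $Y$ that belong to $\U$. We put $I=u(R)$.

\begin{lem}\label{radical}
\begin{enumerate}
\item $u(Y)$ is a directed union of modules from $\U$, and $u(Y/u(Y))=0$.
\item $X\in\Tbar$ if and only if $u(X^+)=0$.
\item $I$ is a two--sided ideal, $I\in\U$, and $XI=0$ for all $X\in\Tbar$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $\U$ is closed under factor modules and extensions, so the sum defining $u(Y)$ is directed. Let $U\in\U$ be a submodule of $Y/u(Y)$. Choose a finitely generated $Y_0\subseteq Y$ mapping onto $U$, and $U_1\in\U$ with $Y_0\cap u(Y)\subseteq U_1\subseteq u(Y)$. Then $(Y_0+U_1)/U_1\cong U$, so $Y_0+U_1\in\U$, and $U=0$.

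(2) follows from $(X\otimes_RU)^+\cong\Hom_R(U,X^+)$.

(3) Homomorphisms preserve $u$, so $I$ is an ideal. It is finitely generated, hence in $\U$ by (1). Finally, $XI$ is an image of $X\otimes_RI$.
\end{proof}

For each $U\in\U$ we fix a presentation $Q_1\to Q_0\to U\to0$ by finitely generated projective modules, and we put $\Tr U=\Coker(Q_0^*\to Q_1^*)$. For a module $X$, we let $X[I]=\{x\in X\mid xI=0\}$.

\begin{prop}\label{orthogonal}
The modules $\Tr U$, $U\in\U$, are Baer modules for $\Tbar$. Moreover, the following are equivalent for a module $X$.
\begin{enumerate}
\item $\Ext^1_R(M,X)=0$ for every Baer module $M$ for $\Tbar$.
\item $\Ext^1_R(\Tr U,X)=0$ for every $U\in\U$.
\item $X[I]\in\Tbar$, and the projection $X\to X/X[I]$ factors through an injective module.
\end{enumerate}
\end{prop}

\begin{proof}
For any $X$, the group $\Ext^1_R(\Tr U,X)$ embeds in the cokernel of $\Hom_R(Q_1^*,X)\to\Hom_R(Q_0^*,X)$, which is $X\otimes_RU$. This proves the first claim, and hence (1) $\Rightarrow$ (2).

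(2) $\Rightarrow$ (3). Put $Y=X^+$ and let $U\in\U$. As $\Tr U$ has a resolution by finitely generated projective modules, $\Tor_1^R(\Tr U,Y)\cong\Ext^1_R(\Tr U,X)^+=0$. The exact sequence $0\to U^*\to Q_0^*\to Q_1^*\to\Tr U\to0$ identifies this Tor group with the cokernel of $U^*\otimes_RY\to\Hom_R(U,Y)$. Therefore
\begin{equation}\label{factor}
\text{every map $U\to Y$ with $U\in\U$ factors through some $R^n$.}
\end{equation}
The image of $U$ in $R^n$ lies in $I^{\oplus n}$, so $u(Y)\subseteq IY$. Since $I\in\U$, we conclude that $u(Y)=IY$.

Let $a_1,\dots,a_r$ generate $I$ as a right ideal. Then $X[I]$ is the kernel of the map $X\to X^r$, $x\mapsto(xa_i)_i$. Dualizing, we get
\begin{equation}\label{duals}
X[I]^+\cong Y/IY\qquad\text{and}\qquad (X/X[I])^+\cong IY .
\end{equation}
Thus $X[I]\in\Tbar$ by Lemma \ref{radical}.

Now embed $X$ in an injective module $J=(R^+)^\kappa$, and let $j:X/X[I]\to J/J[I]$ be the induced monomorphism. Formula \eqref{duals} is valid for every module, so $j^+$ is the restriction $IJ^+\to IY$ of the epimorphism $J^+\to Y$. Let $C$ be a finitely generated left module. The image of any map $C\to IY=u(Y)$ is contained in a submodule $U\in\U$. By \eqref{factor}, the inclusion $U\subseteq Y$ lifts to a composition $U\to R^n\to J^+$, and the image of this composition lies in $IJ^+$. So $\Hom_R(C,j^+)$ is surjective, that is, $j\otimes_RC$ is injective. Hence $j$ is a pure monomorphism.

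We have $J/J[I]\cong(I^+)^\kappa$. The left module $I$ is noetherian over its endomorphism ring, because it is a noetherian right $R$--module. So $I^+$ is $\Sigma$--pure--injective by \cite[Proposition 3 and Observation 8]{ZHZ}. Then $(I^+)^\kappa$ is $\Sigma$--pure--injective too, and its pure submodules are direct summands. If $p$ is a retraction of $j$, then the projection $X\to X/X[I]$ equals the composition $X\to J\to J/J[I]\xrightarrow{p}X/X[I]$.

(3) $\Rightarrow$ (1). In the exact sequence
$$\Ext^1_R(M,X[I])\to\Ext^1_R(M,X)\to\Ext^1_R(M,X/X[I])$$
the first term vanishes because $M$ is Baer. The second map vanishes because it factors through $\Ext^1_R(M,J)$ for an injective module $J$.
\end{proof}

\begin{thm}\label{silting}
Every silting class over a noetherian ring is of finite Baer type.
\end{thm}

\begin{proof}
Assume $\T=\Tbar$, and let $\Scal$ be a representative set of the finitely generated Baer modules. By Proposition \ref{orthogonal}, every Baer module lies in ${}^\perp(\Scal^\perp)$. Conversely, ${}^\perp(\Scal^\perp)\subseteq{}^\perp\T$ since $\T\subseteq\Scal^\perp$. Now apply (F2).
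\end{proof}

\begin{rem}
Marks and \v S\v tov\'\i\v cek \cite{MS} proved that a silting class is defined by a set of maps between finitely generated projective modules. Theorem \ref{silting} concerns the cotorsion pair $({}^\perp\T,({}^\perp\T)^\perp)$ instead. Its right hand class is strictly larger than $\T$ whenever $\T$ does not contain all injective modules.
\end{rem}

\bigskip

\section{Baer modules over a henselian base}

Throughout this section, $(k,\m)$ is an excellent henselian local ring and $R$ is a module--finite $k$--algebra. We write $\wh Z=Z\otimes_k\wh k$ for a finitely generated $k$--module $Z$. We let $D=\Hom_k(-,E)$, where $E$ is the injective envelope of $k/\m$.

We start with two lemmas which do not involve torsion classes. Both are trivial when $k$ is artinian.

\begin{lem}\label{descent}
Let $Z$ be a finitely generated left $R$--module, and let $V$ be an $\wh R$--submodule of $\wh Z$ with $\Hom_{\wh R}(V,\wh Z/V)=0$. Then $V=\wh U$ for a submodule $U$ of $Z$.
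\end{lem}

\begin{proof}
By the Artin--Rees Lemma there is $n\ge1$ such that $V\cap\m^n\wh Z\subseteq\m V$. By Popescu's theorem \cite{P}, $\wh k$ is a direct limit of smooth $k$--algebras. So there are a smooth $k$--algebra $B$, a $k$--algebra map $\varphi:B\to\wh k$, a finitely presented left $R\otimes_kB$--module $N$, and a homomorphism $f:N\to Z\otimes_kB$ whose base change along $\varphi$ is the inclusion $V\subseteq\wh Z$. After inverting an element of $B$ which $\varphi$ maps to a unit, we can assume that $B$ is \'etale over a polynomial ring $k[x]=k[x_1,\dots,x_r]$. Translating the $x_i$ by elements of $k$, we can also assume that $\xi_i=\varphi(x_i)\in\m^n\wh k$.

Let $\Lambda=\wh k[[x_1,\dots,x_r]]$, and let $\varepsilon_\xi,\varepsilon_0:\Lambda\to\wh k$ be the evaluations at $\xi$ and at $0$. Since $B$ is \'etale over $k[x]$, the map $B\to k/\m$ induced by $\varphi$ lifts uniquely to every henselian local $k[x]$--algebra with residue field $k/\m$ in whose maximal ideal the $x_i$ lie. This gives lifts $\psi:B\to\Lambda$ and $\varphi_0:B\to k$ with $\psi(x_i)=x_i$ and $\varphi_0(x_i)=0$. By uniqueness, $\varepsilon_\xi\psi=\varphi$ and $\varepsilon_0\psi=\varphi_0$.

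Put $N'=N\otimes_B\Lambda$ and $G=(\wh Z/V)\otimes_{\wh k}\Lambda$, and consider the composition
$$g:N'\xrightarrow{f\otimes\Lambda}\wh Z\otimes_{\wh k}\Lambda\longrightarrow G .$$
Let $\mathfrak a=\Ker\varepsilon_\xi$. Then $N'/\mathfrak aN'\cong V$ as $\wh R$--modules. Since $\Lambda=\wh k[[x-\xi]]$, each $\mathfrak a^iG/\mathfrak a^{i+1}G$ is a direct sum of copies of $\wh Z/V$. If $g(N')\subseteq\mathfrak a^iG$, then $g$ induces a map $V\to\mathfrak a^iG/\mathfrak a^{i+1}G$, which is zero by assumption. By induction, $g(N')\subseteq\bigcap_i\mathfrak a^iG=0$.

Let $U\subseteq Z$ be the image of the base change of $f$ along $\varphi_0$. Applying $\varepsilon_0$ to the equation $g=0$, we get $\wh U\subseteq V$. Since $\varphi\equiv\varphi_0$ modulo $\m^n\wh k$, the modules $\wh U$ and $V$ have the same image in $\wh Z/\m^n\wh Z$. Thus $V=\wh U+(V\cap\m^n\wh Z)=\wh U+\m V$, and $V=\wh U$ by Nakayama's Lemma.
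\end{proof}

The next lemma is of a well--known kind. We include the argument via dualizing complexes, cf.\ J\o rgensen \cite{J}.

\begin{lem}\label{flat}
Every flat $R$--module has projective dimension at most $d=\dim k$.
\end{lem}

\begin{proof}
The ring $k$ has the approximation property \cite{P}, so it has a dualizing complex $\Omega$ by \cite{H}. We take $\Omega$ to consist of injective modules in degrees $0,\dots,d$. Then $C=\Hom_k(R,\Omega)$ is a complex of $R$--bimodules which are injective on the right, and its cohomology is finitely generated.

Let $F$ be flat, so a direct limit of finitely generated free modules. Then $F\otimes_RC$ is a complex of injective modules, and the natural map $F\to\Hom_R(C,F\otimes_RC)$ is a quasi--isomorphism. Indeed, for $F=R$ this is biduality over $k$. The general case follows by taking direct limits, after replacing the first argument $C$ by a bounded above complex of finitely generated projective modules.

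If $N$ is also flat, adjunction now gives
$$\Ext^i_R(N,F)\cong H^i\Hom_R(N\otimes_RC,F\otimes_RC),$$
which vanishes for $i>d$. It remains to take for $F$ a $(d+1)$-st syzygy of $N$.
\end{proof}

We now fix a torsion class $\T$ and use the notation of Section 1.

\begin{lem}\label{dual}
If $Z$ is a finitely generated left $R$--module with $u(Z)=0$, then $DZ\in\T$.
\end{lem}

\begin{proof}
Let $T$ be the largest submodule of $DZ$ belonging to $\T$, so that $\Hom_R(\T,DZ/T)=0$. By Matlis duality over $\wh k$, there is an $\wh R$--submodule $V\subseteq\wh Z$ such that $T$ is the dual of $\wh Z/V$ and $DZ/T$ is the dual of $V$. Hence $\Hom_{\wh R}(V,\wh Z/V)=0$. By Lemma \ref{descent}, $V=\wh U$ for some $U\subseteq Z$, and so $DZ/T\cong DU$. For each $X\in\T$ we get $D(X\otimes_RU)\cong\Hom_R(X,DU)=0$. Thus $U\in\U$. As $u(Z)=0$, we have $U=0$ and $T=DZ$.
\end{proof}

\begin{thm}\label{closure}
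The classes $\T$ and $\Tbar$ have the same Baer modules. In particular, $\T$ is of finite Baer type.
\end{thm}

\begin{proof}
Let $M\in{}^\perp\T$ and $X\in\Tbar$. We have to show that $\Ext^1_R(M,X)=0$; the last claim then follows from Theorem \ref{silting}.

Put $\Rbar=R/I$ and $\overline M=M/MI$. Let $\T_0$ be the class of all modules in $\T$ in which each element is annihilated by a power of $\m$. By Lemma \ref{radical}, $X$ is an $\Rbar$--module, $\T_0$ is a torsion class of $\Rbar$--modules, and $u(\Rbar)=0$. So $D\Rbar\in\T_0$ by Lemma \ref{dual}. It follows that $D\Tor_1^R(M,\Rbar)\cong\Ext^1_R(M,D\Rbar)=0$. Therefore, tensoring a projective resolution of $M$ with $\Rbar$ yields the first three terms of a projective resolution of $\overline M$, and
$$\Ext^1_R(M,Y)\cong\Ext^1_{\Rbar}(\overline M,Y)\quad\text{for every $\Rbar$--module $Y$.}$$
In the rest of the proof we work over $\Rbar$. We know that $\overline M\in{}^\perp\T_0$, and we need $\Ext^1_{\Rbar}(\overline M,X)=0$.

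We check the hypotheses of (F3) for $\T_0$. Let $N\in{}^\perp\T_0$. Each module in $\T_0$ has essential socle, so it embeds in a direct sum of copies of $D\Rbar$. Such a direct sum is injective and belongs to $\T_0$, and the cokernel of the embedding is again in $\T_0$. By dimension shifting, $\Ext^i_{\Rbar}(N,\T_0)=0$ for all $i>0$. Next, if $Z$ is a left ideal of $\Rbar$, then $DZ$ is a factor module of $D\Rbar$. Hence
$$D\Tor_2^{\Rbar}(N,\Rbar/Z)\cong D\Tor_1^{\Rbar}(N,Z)\cong\Ext^1_{\Rbar}(N,DZ)=0 .$$
So $N$ has flat dimension at most one, and finite projective dimension by Lemma \ref{flat}. By (F3), $\overline M$ is filtered by countably presented modules from ${}^\perp\T_0$.

In view of (F1) and (F4), it remains to embed $X$ purely in a product of modules from $\T_0$. Let $Z$ run over the finitely generated submodules of $DX$. Since $\Hom_R(U,DX)\cong D(X\otimes_RU)=0$ for $U\in\U$, we have $u(Z)=0$. Thus $DZ\in\T_0$ by Lemma \ref{dual}. Consider the evaluation map $X\to\prod_ZDZ$. Let $C$ be a finitely generated left module and $0\ne z\in X\otimes C$. Choose $h\in D(X\otimes C)$ with $h(z)\ne0$, and let $Z$ be the image of the corresponding map $C\to DX$. Then $h$ factors through $X\otimes C\to DZ\otimes C$, so $z$ has non--zero image in $DZ\otimes C$. Hence the evaluation map is a pure monomorphism.
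\end{proof}

\begin{cor}\label{artinian}
Two torsion classes containing the same artinian modules have the same Baer modules.
\end{cor}

\begin{proof}
A finitely generated left module $U$ lies in $\U$ if and only if the artinian module $DU$ has no non--zero submodule in $\T$. So the artinian modules in $\T$ determine $\U$, and hence $\Tbar$.
\end{proof}

\bigskip

\section{The role of the base ring}

We now show that the henselian hypothesis is necessary. The idea is to place the two simple regular modules of a tube of rank two over different points of the base. Then the torsion class contains no non--split extensions between them, whereas the finitely generated Baer modules are orthogonal to the whole tube over the quotient field.

Let $Q$ be the quiver with vertices $1,2,3$ and arrows $a:1\to2$, $b:2\to3$, $c:1\to3$. For a commutative ring $A$, we identify modules over the path algebra $AQ$ with representations $X=(X_1,X_2,X_3;X_a,X_b,X_c)$ of $Q$ by $A$--modules.

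\begin{prop}\label{counter}
Let $A$ be a commutative noetherian domain. Assume that either $A$ is not local, or $A$ is local and its completion has more than one minimal prime. Then $R=AQ$ has a torsion class which is not of finite Baer type.
\end{prop}

\begin{proof}
By assumption there are two different pairs $(\m_1,\pp_1)$ and $(\m_2,\pp_2)$, where $\m_i$ is a maximal ideal of $A$ and $\pp_i$ is a minimal prime of the $\m_i$--adic completion $A_i$. By flatness, $\pp_i\cap A=0$. An $A$--module in which each element is annihilated by a power of $\m_i$ is naturally an $A_i$--module. Let $\T_i$ be the class of those such modules on which every $s\in A_i\setminus\pp_i$ acts surjectively. This is a torsion class of $A$--modules.

We have $\Hom_A(\T_1,\T_2)=0$. This is clear if $\m_1\ne\m_2$. Otherwise, choose $s\in\pp_2\setminus\pp_1$. As $\pp_2$ is minimal, $ts^r=0$ for some $t\notin\pp_2$ and $r\ge1$. Then $s^r$ annihilates the modules in $\T_2$ and acts surjectively on those in $\T_1$. By symmetry, $\Hom_A(\T_2,\T_1)=0$.

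Let $\T$ be the class of all representations $X$ such that $X_1,X_3\in\T_1$, $X_2\in\T_2$, and $X_c$ is surjective. This is a torsion class, and $X_a=0$ and $X_b=0$ for all $X\in\T$. Let $K$ be the quotient field of $A$, and put
$$L=A[x,x^{-1}],\qquad V=\bigoplus_{n\ge1}K[x]/(x^n),$$
$$M=(L,L,L;x,1,1),\qquad Y=(V,V,V;x,1,1).$$
We prove that $M$ is Baer, that $\Ext^1_R(M,Y)\neq0$, and that $\Ext^1_R(N,Y)=0$ for every finitely generated Baer module $N$. By (F1), this will complete the proof.

Since $L$ is $A$--free, the standard resolution of $M$ is projective. So $\Ext^1_R(M,X)$ is the cokernel of the map
$$\delta_X(f_1,f_2,f_3)=(f_2x-X_af_1,\;f_3-X_bf_2,\;f_3-X_cf_1),$$
where $f_i\in\Hom_A(L,X_i)$. For $X\in\T$ this map is surjective, because $X_a$ and $X_b$ vanish, $x$ is bijective on $L$, and $X_c$ is surjective. So $M$ is Baer.

Let $e_n$ be the element $1$ in the $n$-th summand of $V$. Define $g:L\to V$ by $g(x^{-n})=e_n$ for $n\ge1$, and $g(x^n)=0$ for $n\ge0$. If $(g,0,0)$ is in the image of $\delta_Y$, then $g=fx-xf$ for some $f:L\to V$. By induction,
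$$f(1)=e_1+xe_2+\dots+x^{n-1}e_n+x^nf(x^{-n})\quad\text{for all }n\ge1 .$$
So the $n$-th component of $f(1)$ is $x^{n-1}e_n\ne0$ for every $n$, which is impossible. Thus $\Ext^1_R(M,Y)\ne0$.

Finally, let $N$ be a finitely generated Baer module, and let $P_\bullet$ be a resolution of $N$ by finitely generated projective modules. Put $S_1=(A,0,A;0,0,1)$ and $S_2=(0,A,0;0,0,0)$, and fix $i\in\{1,2\}$. Then $C=\Hom_R(P_\bullet,S_i)$ is a complex of finitely generated projective $A$--modules, and $\Ext^1_R(N,S_i\otimes_AH)\cong H^1(C\otimes_AH)$ for every $A$--module $H$. Take for $H$ the Matlis dual of $A_i/\pp_i$. Then $H\in\T_i$, so $S_i\otimes_AH\in\T$ and $H^1(C\otimes_AH)=0$. By duality, $H_1(C^\vee\otimes_AA_i/\pp_i)=0$, where $C^\vee=\Hom_A(C,A)$. The quotient field of $A_i/\pp_i$ is an extension of $K$, so $H_1(C^\vee\otimes_AK)=0$. Hence $\Ext^1_R(N,S_i\otimes_AK)=0$.

For $V_n=K[x]/(x^n)$, the subrepresentations
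$$(x^jV_n,x^jV_n,x^jV_n)\supseteq(x^jV_n,x^{j+1}V_n,x^jV_n)\qquad(0\le j<n)$$
give a finite filtration of the $n$-th summand of $Y$, with factors $S_2\otimes_AK$ and $S_1\otimes_AK$. Since $\Ext^1_R(N,-)$ commutes with direct sums, $\Ext^1_R(N,Y)=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
The following are equivalent for an excellent commutative ring $k$.
\begin{enumerate}
\item $k$ is a finite product of henselian local rings.
\item For every module--finite $k$--algebra $R$ and every torsion class $\T$ of $R$--modules, the Baer modules for $\T$ are exactly the direct summands of the modules filtered by finitely generated Baer modules for $\T$.
\end{enumerate}
In particular, every torsion class over an artin algebra is of finite Baer type.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). A product decomposition of $k$ induces decompositions of $R$, of its modules, and of $\T$. So we can assume that $k$ is local, and Theorem \ref{closure} applies.

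(2) $\Rightarrow$ (1). Let $B$ be a commutative module--finite $k$--algebra. By Proposition \ref{counter}, $B/\pp$ is local for each minimal prime $\pp$ of $B$. So each of the finitely many irreducible components of $\operatorname{Spec}B$ has a unique closed point, and components with different closed points are disjoint. Hence $B$ is a finite product of local rings. This holds for $k$ and for all commutative module--finite algebras over its local factors, so these factors are henselian.

For the last claim, note that commutative artinian rings are excellent and satisfy (1).
\end{proof}

\begin{rem}
The implication (2) $\Rightarrow$ (1) holds for every commutative noetherian ring $k$, by the same proof. Its converse does not. Nagata \cite[Appendix, Example 7]{N} constructed a normal noetherian local domain whose completion has two minimal primes. Its henselization is a henselian local domain with the same completion, so Proposition \ref{counter} applies to it. We do not know whether the necessary condition given by Proposition \ref{counter}, imposed on all domains module--finite over $k$, is sufficient for (2) when $k$ is not excellent.
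\end{rem}

\bigskip

\section{Filtrations of Baer modules over artin algebras}

In this section $R$ is an artin algebra over a commutative artinian ring $k$, with standard duality $D$, and $\T$ is a torsion class. We denote by $\Scal$ the class of all finitely generated Baer modules. We denote by $\f$ the class of all finitely generated \emph{torsion--free} modules, that is, of all finitely generated $F$ with $\Hom_R(\T,F)=0$. It is closed under submodules and extensions.

The functors $\nu=-\otimes_RDR$ and $\nu^-=\Hom_R(DR,-)$ are mutually inverse equivalences between the categories of all projective and of all injective modules. For an arbitrary module $M$ with minimal projective presentation $\sigma:P_1\to P_0$, the Auslander--Reiten translate is $\tau M=\Ker\nu\sigma$, cf.\ \cite{K}. For a finitely generated module $F$ with minimal injective copresentation $\omega$, we have $\tau^{-1}F=\Tr DF=\Coker\nu^-\omega$.

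If $F\in\f$, then $DF\in\U$, so $\tau^{-1}F\in\Scal$ by Proposition \ref{orthogonal}. If $S\in\Scal$, then $\tau S\in\f$. Indeed, the largest submodule $T$ of $\tau S$ in $\T$ is finitely generated, and $\Ext^1_R(S,-)$ vanishes on all modules generated by $T$. By \cite[Proposition 5.8]{AS} this means $\Hom_R(T,\tau S)=0$, so $T=0$.

Let $W\in\f$ be the factor module of $DR$ by its largest submodule in $\T$.

\begin{thm}\label{artin}
The following are equivalent for a module $M$.
\begin{enumerate}
\item $M$ is a Baer module.
\item $\tau M$ is $\f$--filtered.
\item $M\oplus(R\oplus\tau^{-1}W)^{(\mu)}$ is $\Scal$--filtered for some cardinal $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). By Theorem \ref{main}, $M$ is a direct summand of a module $N$ with an $\Scal$--filtration $(N_\alpha\mid\alpha\le\lambda)$. The Horseshoe Lemma provides a continuous chain of projective presentations $\rho_\alpha$ of the $N_\alpha$ such that $\rho_\alpha\to\rho_{\alpha+1}$ is a split monomorphism in both degrees, with cokernel the minimal presentation of $N_{\alpha+1}/N_\alpha$. The modules $\Ker\nu\rho_\alpha$ form a filtration of $\Ker\nu\rho_\lambda$ whose factors embed in the modules $\tau(N_{\alpha+1}/N_\alpha)\in\f$. The minimal presentation of $M$ is a direct summand of $\rho_\lambda$, so $\tau M\subseteq\Ker\nu\rho_\lambda$. Intersecting the filtration with $\tau M$ gives (2).

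(2) $\Rightarrow$ (3). Let $(Y_\alpha\mid\alpha\le\lambda)$ be an $\f$--filtration of $Y=\tau M$. We first modify it so that it stays exact under $\Hom_R(DR,-)$. By induction we construct integers $n_\beta\ge0$ and maps
$$\pi_\alpha:H_\alpha=Y\oplus\bigoplus_{\beta<\alpha}W^{n_\beta}\longrightarrow Y/Y_\alpha$$
such that $\pi_0=\mathrm{id}$, each $\Hom_R(W,\pi_\alpha)$ is surjective, and for $\beta<\alpha$ the restriction of $\pi_\alpha$ to $H_\beta$ is $\pi_\beta$ followed by the projection.

Given $\pi_\alpha$, let $q:Y/Y_\alpha\to Y/Y_{\alpha+1}$ be the projection. The cokernel of $\Hom_R(W,q)$ embeds in $\Ext^1_R(W,Y_{\alpha+1}/Y_\alpha)$, so it is finitely generated over $k$. Representatives of its generators define a map $w:W^{n_\alpha}\to Y/Y_{\alpha+1}$, and we put $\pi_{\alpha+1}=(q\pi_\alpha,w)$. At limit ordinals we take direct limits. Surjectivity of $\Hom_R(W,\pi_\alpha)$ is preserved because $W$ is finitely presented.

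The modules $K_\alpha=\Ker\pi_\alpha$ form a filtration of $H_\lambda=Y\oplus W^{(\kappa)}$, where $\kappa=\sum_\beta n_\beta$. We have $H_{\alpha+1}/K_\alpha\cong Y/Y_\alpha\oplus W^{n_\alpha}$, and $G_\alpha=K_{\alpha+1}/K_\alpha$ corresponds to the kernel of $(q,w)$. So there is an exact sequence
$$0\to Y_{\alpha+1}/Y_\alpha\to G_\alpha\to W^{n_\alpha}\to0,$$
and $G_\alpha\in\f$. Since $\Hom_R(W,\pi_\alpha)$ is surjective, every map $W\to G_\alpha\subseteq H_{\alpha+1}/K_\alpha$ lifts to $H_{\alpha+1}$, and the lift takes its values in $K_{\alpha+1}$. Every map $DR\to G_\alpha$ factors through $W$. Therefore
\begin{equation}\label{onto}
\Hom_R(DR,K_{\alpha+1})\to\Hom_R(DR,G_\alpha)\quad\text{is surjective.}
\end{equation}

By the Horseshoe Lemma there is a continuous chain of injective copresentations $\omega_\alpha$ of the $K_\alpha$ such that $\omega_\alpha\to\omega_{\alpha+1}$ is a split monomorphism in both degrees, with cokernel the minimal copresentation of $G_\alpha$. Here we use that direct limits of injective modules are injective. Put $N_\alpha=\Coker\nu^-\omega_\alpha$. The Snake Lemma gives exact sequences
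$$\Hom_R(DR,K_{\alpha+1})\to\Hom_R(DR,G_\alpha)\to N_\alpha\to N_{\alpha+1}\to\tau^{-1}G_\alpha\to0 .$$
By \eqref{onto}, $N_\alpha\to N_{\alpha+1}$ is injective. As $\nu^-$ commutes with direct limits, the $N_\alpha$ form an $\Scal$--filtration of $N_\lambda$.

Let $\sigma$ be the minimal presentation of $M$ and $\omega$ the minimal copresentation of $W$. Both $\omega_\lambda$ and $\nu\sigma\oplus\omega^{(\kappa)}$ are injective copresentations of $Y\oplus W^{(\kappa)}$. Each of them is therefore the direct sum of the minimal copresentation, an isomorphism between injective modules, and a map $0\to J$ with $J$ injective. Applying $\nu^-$ and taking cokernels, we see that $N_\lambda$ and $M\oplus(\tau^{-1}W)^{(\kappa)}$ become isomorphic after adding projective modules. So for every sufficiently large infinite cardinal $\mu$, Eilenberg's trick yields
$$M\oplus(R\oplus\tau^{-1}W)^{(\mu)}\cong N_\lambda\oplus(R\oplus\tau^{-1}W)^{(\mu)} .$$
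The right hand side is $\Scal$--filtered.

(3) $\Rightarrow$ (1) holds by (F1).
\end{proof}

\begin{cor}\label{free}
\begin{enumerate}
\item If $\T$ contains the injective modules, then $M$ is Baer if and only if $M\oplus F$ is $\Scal$--filtered for some free module $F$.
\item If $\Scal$ is closed under submodules, in particular if $R$ is hereditary, then $M$ is Baer if and only if $M$ is $\Scal$--filtered.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) we have $W=0$. In case (2), intersect the filtration from Theorem \ref{artin}(3) with $M$.
\end{proof}

For a tame hereditary algebra and Ringel's torsion class, both $\Scal$ and $\f$ consist of the finitely generated preprojective modules, and Corollary \ref{free}(2) is \cite[Theorem 2]{AHT}. Our final example shows that the free summand in Corollary \ref{free}(1) cannot be omitted.

\begin{ex}\label{summands}
Let $K$ be a field. Let $R$ be the $K$--algebra given by the quiver with vertices $1,2,3,4$ and arrows
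$$\alpha,\beta:1\to2,\qquad\gamma:2\to3,\qquad\delta:3\to1,\qquad\gamma':2\to4,\qquad\delta':4\to1,$$
subject to the relations $\alpha\gamma=\gamma\delta=\delta\alpha=0$ and $\beta\gamma'=\gamma'\delta'=\delta'\beta=0$. Paths are composed from left to right. The indecomposable projective modules have the following bases:
\begin{align*}
P_1&:\ e_1,\ \alpha,\ \beta,\ \beta\gamma,\ \alpha\gamma'; & P_2&:\ e_2,\ \gamma,\ \gamma';\\
P_3&:\ e_3,\ \delta,\ \delta\beta,\ \delta\beta\gamma; & P_4&:\ e_4,\ \delta',\ \delta'\alpha,\ \delta'\alpha\gamma'.
\end{align*}
The modules $P_3$ and $P_4$ are the injective envelopes of the simple modules at $3$ and $4$. Left multiplication by $\alpha+\beta$ embeds $P_2$ in $P_1$, and left multiplication by $(\delta,\delta')$ embeds $P_1$ in $P_3\oplus P_4$. So $P_3\oplus P_4$ is projective, injective and faithful. The modules it generates thus form a torsion class $\T$, which consists of all factor modules of injective modules. By dimension shifting, the Baer modules for $\T$ are exactly the modules of projective dimension at most one.

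Let $L=K[x,x^{-1}]$. Let $M$ be the representation with $M_1=M_2=L$ and $M_3=M_4=0$, on which $\alpha$ acts as $1$ and $\beta$ acts as $x$. The map
$$L\otimes_KP_2\to L\otimes_KP_1,\qquad v\otimes e_2\mapsto v\otimes\beta-xv\otimes\alpha,$$
sends $v\otimes\gamma$ to $v\otimes\beta\gamma$ and $v\otimes\gamma'$ to $-xv\otimes\alpha\gamma'$. It is injective with cokernel $M$. So $M$ is Baer.

We claim that \emph{$M$ has no non--zero finitely generated Baer submodule}. Let $N\subseteq M$ be finitely generated and Baer. Its projective cover has the form $P_1^r\oplus P_2^s$ with $r=\dim N_1$. The kernel of the cover is projective and vanishes at the vertex $1$, so it has the form $P_2^m$. Comparing dimensions at the vertex $3$ gives $m=r+s$. At the vertex $2$ we then get $\dim N_2=2r+s-m=\dim N_1$. Since $N_1+xN_1\subseteq N_2$, the finite dimensional subspace $N_1$ of $L$ is stable under $x$. Hence $N_1=0$, and $N=0$.

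In particular, $M$ is not $\Scal$--filtered. Note that $\Scal$ is here the resolving subcategory of all finitely generated modules of projective dimension at most one, and $M\in{}^\perp(\Scal^\perp)$ by Corollary \ref{free}(1). So $M$ is also a Baer module for the torsion class generated by the finitely generated modules in $\Scal^\perp$, which is the setting of \cite[Theorem 13]{AKT}.
\end{ex}

\bigskip

\begin{thebibliography}{99}

\bibitem{ABH} L. Angeleri H\"ugel, S. Bazzoni, D. Herbera, \emph{A solution to the Baer splitting problem}, Trans. Amer. Math. Soc. 360 (2008), 2409--2421.

\bibitem{AHT} L. Angeleri H\"ugel, D. Herbera, J. Trlifaj, \emph{Baer and Mittag-Leffler modules over tame hereditary algebras}, Math. Z. 265 (2010), 1--19; arXiv:0706.0285.

\bibitem{AH} L. Angeleri H\"ugel, M. Hrbek, \emph{Silting modules over commutative rings}, Int. Math. Res. Not. (2017), 4131--4151.

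\bibitem{AKT} L. Angeleri H\"ugel, O. Kerner, J. Trlifaj, \emph{Large tilting modules and representation type}, Manuscripta Math. 132 (2010), 483--499; arXiv:0804.0815.

\bibitem{AS} M. Auslander, S. O. Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem{B} R. Baer, \emph{The subgroup of the elements of finite order of an abelian group}, Ann. of Math. 37 (1936), 766--781.

\bibitem{BH} S. Bazzoni, D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory 11 (2008), 43--61.

\bibitem{EFS} P. C. Eklof, L. Fuchs, S. Shelah, \emph{Baer modules over domains}, Trans. Amer. Math. Soc. 322 (1990), 547--560.

\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, de Gruyter, Berlin, 2006.

\bibitem{G} P. Griffith, \emph{A solution to the splitting mixed group problem of Baer}, Trans. Amer. Math. Soc. 139 (1969), 261--269.

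\bibitem{H} V. Hinich, \emph{Rings with approximation property admit a dualizing complex}, Math. Nachr. 163 (1993), 289--296.

\bibitem{J} P. J\o rgensen, \emph{Finite flat and projective dimension}, Comm. Algebra 33 (2005), 2275--2279.

\bibitem{K} H. Krause, \emph{A short proof for Auslander's defect formula}, Linear Algebra Appl. 365 (2003), 267--270.

\bibitem{L} F. Lukas, \emph{A class of infinite-rank modules over tame hereditary algebras}, J. Algebra 158 (1993), 18--30.

\bibitem{MS} F. Marks, J. \v S\v tov\'\i\v cek, \emph{Universal localizations via silting}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 511--532.

\bibitem{N} M. Nagata, \emph{Local Rings}, Interscience, New York, 1962.

\bibitem{O} F. Okoh, \emph{Baer modules}, J. Algebra 77 (1982), 402--410.

\bibitem{P} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

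\bibitem{R} C. M. Ringel, \emph{Infinite dimensional representations of finite dimensional hereditary algebras}, Symposia Math. 23 (1979), 321--412.

\bibitem{SS} J. \v Saroch, J. \v S\v tov\'\i\v cek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. 219 (2008), 1002--1036.

\bibitem{ZD} X. Zhang, G. Dai, \emph{Baer splitting beyond $\tau_q$-semisimplicity}, arXiv:2609.14338.

\bibitem{ZHZ} B. Zimmermann-Huisgen, W. Zimmermann, \emph{On the sparsity of representations of rings of pure global dimension zero}, Trans. Amer. Math. Soc. 320 (1990), 695--711.

\end{thebibliography}

\end{document}
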